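\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{A Short Proof of the MacWilliams Identity for the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MacWilliams identity of Gadouleau and Yan expresses the rank weight enumerator of a dual code as a $q$-transform of the enumerator of the code. We give a short, self-contained proof of it. The polynomial attached to a vector of full rank is identified by its roots, and appending a zero coordinate to the vector $q$-multiplies this polynomial by $x+(q^m-1)y$. The proof uses only linear algebra and counting. It needs no characters, Gaussian polynomials, M\"obius inversion, or maximum rank distance codes.
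\end{abstract}

\section{Introduction}
For the Hamming metric, the weight enumerator of a dual code is obtained from that of the code by the substitution $(x,y)\mapsto(x+(Q-1)y,\,x-y)$ and a normalization, where $Q$ is the size of the alphabet \cite{MS}. The classical proof is short because the weight function is a product over the coordinates. The rank weight function is not such a product, and the proofs for the rank metric have been considerably longer.

Rank metric codes were introduced in matrix form by Delsarte \cite{Del} and in vector form by Gabidulin \cite{Gab}. In \cite{Del}, association schemes were used to relate the rank distributions of dual codes. Gadouleau and Yan \cite{GY} then showed that the Hamming substitution remains valid for the rank metric once ordinary products are replaced by their $q$-product. Their proof combines the Hadamard transform with the rank distribution of an $(r,r-1,2)$ maximum rank distance (MRD) code, which they find by a separate induction.

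Several other derivations have appeared since. The most elementary one that we know is due to Ravagnani \cite{Rav}, who obtained the binomial moment identities by double counting shortened codes over the lattice of subspaces. In \cite{GR}, this approach was combined with M\"obius inversion to give the dual distribution explicitly. Shiromoto \cite{Shi} reached the $q$-product form from a Greene type identity, by way of M\"obius inversion, the $q$-binomial theorem, and the $q$-Vandermonde identity. The $q$-Krawtchouk polynomials that underlie the identity have also been treated through recurrences in the size of the matrices \cite{Kaw,Fri}.

In this paper we prove \cite[Theorem 1]{GY} directly in its $q$-product form, for every prime power $q$ and all $m$ and $n$. Our proof differs from the earlier ones in the following ways.
\begin{itemize}
\item The factor $(x-y)^{[r]}$ is found from its roots (Lemma~\ref{lem:roots}). This one dimension count replaces the enumeration of MRD codes in \cite{GY} and the inversion in \cite{GR,Shi}.
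\item No coefficient of the transform is ever computed. Gaussian polynomials therefore do not occur, and no summation identity is needed to pass from one form of the result to another.
\item A single counting fact (Lemma~\ref{lem:orth}) supplies both the roots and the duality.
\end{itemize}

Some of our ingredients are not new. From \cite[Section III]{GY} we keep the plan of summing a transform over the code, the reduction of a vector to the form $(v_1,\dots,v_r,0,\dots,0)$, and the count for an appended coordinate; all are proved again below. The transform is already expressed through a hyperplane in \cite{GY}, and proofs without characters have long been known for the Hamming metric; see, for example, \cite{CW,BPB,Hon}. Reading a power of $q^{n-\rk}$ as a number of annihilating matrices is a standard device. The corresponding values of the enumerator are the $q$-moments of \cite{GY}, and they are also used in \cite{BF}. Those works evaluate them with the help of the MacWilliams identity, whereas we use them to prove it.

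Section~\ref{sec:prelim} fixes the notation and defines the transform, and Section~\ref{sec:main} proves the identity. Section~\ref{sec:further}, which is not needed for the proof, treats matrix codes and $q$-moments.

\section{Preliminaries}\label{sec:prelim}
\subsection{Rank metric and rank weight enumerator}
Write $K=\mathrm{GF}(q)$ and $E=\mathrm{GF}(q^m)$, and let $\bu\cdot\bv=\sum_i u_iv_i$ on $E^n$. The rank $\rk(\bu)$ of $\bu\in E^n$ is the dimension of the $K$-span of its coordinates. This span is the image of the map $\bh\mapsto\bu\cdot\bh$ on $K^n$, so
\begin{equation}\label{eq:null}
N(\bu)=\{\bh\in K^n:\bu\cdot\bh=0\}\quad\text{has dimension } n-\rk(\bu).
\end{equation}
A linear code is an $E$-subspace $\cC$ of $E^n$, and $\cC^\perp$ is its dual for the product above. Put $f(\bu)=y^{\rk(\bu)}x^{n-\rk(\bu)}$. The rank weight enumerator of $\cC$ is $W_{\cC}(x,y)=\sum_{\bu\in\cC}f(\bu)$.

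\subsection{A substitute for the Hadamard transform}
\begin{definition}
Let $\varepsilon(0)=1$, $\varepsilon(1)=-1$, and $\varepsilon(t)=0$ for all other $t\in E$. For $\bv\in E^n$, set
$$
T_{\bv}(x,y)=\sum_{\bu\in E^n}\varepsilon(\bu\cdot\bv)f(\bu).
$$
\end{definition}

\begin{lemma}\label{lem:orth}
For a linear code $\cD\subseteq E^n$ and $\bv\in E^n$, the sum $\sum_{\bu\in\cD}\varepsilon(\bu\cdot\bv)$ equals $|\cD|$ if $\bv\in\cD^\perp$, and $0$ otherwise.
\end{lemma}

\begin{IEEEproof}
The first case is clear. In the second, some $\bu_0\in\cD$ has $\bu_0\cdot\bv=1$. Adding $\bu_0$ is then a bijection from the codewords with $\bu\cdot\bv=0$ to those with $\bu\cdot\bv=1$.
\end{IEEEproof}

\section{MacWilliams identity for the rank metric}\label{sec:main}
\subsection{The $q$-product}
We consider homogeneous polynomials in $x$ and $y$ whose coefficients are real functions of an integer parameter $m$.

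\begin{definition}[$q$-product \cite{GY}]
The $q$-product $*$ is additive in each factor, and on monomials of degrees $r$ and $s$ it is given by
\begin{equation}\label{eq:prod}
\alpha(m)\,y^ix^{r-i}*\beta(m)\,y^jx^{s-j}=q^{is}\alpha(m)\beta(m-i)\,y^{i+j}x^{r+s-i-j}.
\end{equation}
The $q$-powers of $g$ are $g^{[0]}=1$ and $g^{[l+1]}=g^{[l]}*g$.
\end{definition}

The left factor in (\ref{eq:prod}) enters only through its value at $m$, so it may be any homogeneous polynomial given for that one value of $m$. From now on, let
$$
a=x+(q^m-1)y,\qquad b=x-y.
$$

\begin{lemma}\label{lem:prod}
The $q$-product is associative, and
\begin{align}
y^jx^{l-j}*a&=y^jx^{l-j}\left[q^jx+(q^m-q^j)y\right],\label{eq:a}\\
b^{[r]}&=(x-y)(x-qy)\cdots(x-q^{r-1}y).\label{eq:b}
\end{align}
\end{lemma}

\begin{IEEEproof}
If a third factor $\gamma(m)y^kx^{t-k}$ is added to (\ref{eq:prod}), both bracketings have the coefficient $q^{is+it+jt}\alpha(m)\beta(m-i)\gamma(m-i-j)$. Eq.~(\ref{eq:a}) is immediate from (\ref{eq:prod}). So is $g*b=(x-y)\,g(x,qy)$, which gives (\ref{eq:b}) by induction.
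\end{IEEEproof}

\subsection{The transform of a vector}
The next lemma is the key step.

\begin{lemma}\label{lem:roots}
If $\bv\in E^n$ and $s$ is an integer with $0\le s<\rk(\bv)$, then $T_{\bv}(q^s,1)=0$.
\end{lemma}

\begin{IEEEproof}
For each $s$-tuple $H=(\bh_1,\dots,\bh_s)$ of vectors in $K^n$, consider the linear code
$$
\cD_H=\{\bu\in E^n:\bu\cdot\bh_1=\dots=\bu\cdot\bh_s=0\}.
$$
By (\ref{eq:null}), a vector $\bu$ lies in $\cD_H$ for exactly $q^{s(n-\rk(\bu))}$ tuples $H$, and this number is the value of $f(\bu)$ at $(x,y)=(q^s,1)$. Hence
$$
T_{\bv}(q^s,1)=\sum_H\sum_{\bu\in\cD_H}\varepsilon(\bu\cdot\bv).
$$
The $K$-space $\cD_H\cap K^n$ has dimension at least $n-s$, which exceeds $\dim N(\bv)$. It therefore contains a vector $\bc$ with $\bc\cdot\bv\ne0$. By Lemma~\ref{lem:orth}, every inner sum is zero.
\end{IEEEproof}

\begin{proposition}\label{prop:T}
If $\bv\in E^n$ has rank $r$, then $T_{\bv}=b^{[r]}*a^{[n-r]}$.
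\end{proposition}

\begin{IEEEproof}
Let $\mathbf{M}$ be an invertible $n\times n$ matrix over $K$. The map $\bu\mapsto\bu\mathbf{M}^T$ is a rank-preserving bijection and $\bu\cdot(\bv\mathbf{M})=(\bu\mathbf{M}^T)\cdot\bv$, so $T_{\bv\mathbf{M}}=T_{\bv}$. We may thus assume $\bv=(v_1,\dots,v_r,0,\dots,0)$, and we use induction on $n-r$.

Suppose $n=r\ge0$. Only $\bu=\mathbf{0}$ contributes to the term in $x^r$, so $T_{\bv}(x,1)$ is monic of degree $r$. By Lemma~\ref{lem:roots}, its roots are $1,q,\dots,q^{r-1}$. Homogeneity and (\ref{eq:b}) give $T_{\bv}=b^{[r]}$.

Suppose $n>r$, and write $\bv=(\bv',0)$ and $\bu=(\bu',t)$, so that $\bu\cdot\bv=\bu'\cdot\bv'$. If $\bu'$ has rank $j$, then $\bu$ has rank $j$ for $q^j$ values of $t$, and rank $j+1$ for the other $q^m-q^j$ values. By (\ref{eq:a}), this says that $\sum_{t\in E}f(\bu',t)=f(\bu')*a$. Multiplying by $\varepsilon(\bu'\cdot\bv')$ and summing over $\bu'$, we obtain
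$$
T_{\bv}=T_{\bv'}*a=\left(b^{[r]}*a^{[n-1-r]}\right)*a=b^{[r]}*a^{[n-r]},
$$
by the induction hypothesis and associativity.
\end{IEEEproof}

\subsection{MacWilliams identity for the rank metric}
\begin{theorem}[Gadouleau and Yan \cite{GY}]\label{th:main}
Let $\cC$ be an $(n,k)$ linear code over $\mathrm{GF}(q^m)$ with $A_i$ codewords of rank $i$. Then
\begin{equation}\label{eq:main}
W_{\cC^\perp}(x,y)=q^{-mk}\sum_{i=0}^nA_i\,(x-y)^{[i]}*\left[x+(q^m-1)y\right]^{[n-i]}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:orth},
\begin{equation}\label{eq:sum}
\sum_{\bv\in\cC}T_{\bv}=\sum_{\bu\in E^n}f(\bu)\sum_{\bv\in\cC}\varepsilon(\bu\cdot\bv)=|\cC|\,W_{\cC^\perp}.
\end{equation}
By Proposition~\ref{prop:T}, the left side is $\sum_iA_i\,b^{[i]}*a^{[n-i]}$. Divide by $|\cC|=q^{mk}$.
\end{IEEEproof}

In \cite{GY}, the sum in (\ref{eq:main}) is also written $\bar W_{\cC}(x+(q^m-1)y,\,x-y)$, where $\bar W_{\cC}$ is the $q$-transform, that is, the formal expression $\sum_iA_i\,y^{[i]}*x^{[n-i]}$. Both forms of \cite[Theorem 1]{GY} are thus proved.

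\section{Further results}\label{sec:further}
\subsection{Matrix codes}
The argument also covers codes that are linear only over $K$, for which the $q$-product form appears in \cite{Shi}.

\begin{proposition}
Let $\cC$ be a $K$-subspace of $K^{m\times n}$, and take its dual with respect to $\langle\bu,\bv\rangle=\mathrm{Tr}(\bu\bv^T)$. Then (\ref{eq:main}) holds with $|\cC|^{-1}$ in place of $q^{-mk}$.
\end{proposition}

\begin{IEEEproof}
View the columns of a matrix as its coordinates. Define $\varepsilon$ on $K$ as before, and use $\varepsilon(\langle\bu,\bv\rangle)$ in place of $\varepsilon(\bu\cdot\bv)$. Lemma~\ref{lem:orth} then holds for $K$-linear codes, with the same proof. In (\ref{eq:null}) and Lemma~\ref{lem:roots}, read $\bu\cdot\bh$ as the product of the matrix $\bu$ and the column $\bh$. The dimension count gives a column $\bc\in K^n$ that is orthogonal to every $\bh_i$ and has $\bv\bc\neq\mathbf{0}$. Choose $\mathbf{t}\in K^m$ with $\mathbf{t}^T\bv\bc\ne0$. Then $\mathbf{t}\bc^T\in\cD_H$ and $\langle\mathbf{t}\bc^T,\bv\rangle\ne0$, so Lemma~\ref{lem:roots} holds. The proofs of Proposition~\ref{prop:T} and (\ref{eq:sum}) are unchanged.
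\end{IEEEproof}

\subsection{Moments of the rank distribution}
It was shown in \cite[Section IV]{GY}, using $q$-derivatives, that the $q$-moments of order less than the dual distance do not depend on the code. This follows at once from Lemma~\ref{lem:roots}.

\begin{corollary}
Let $\cC$ be as in Theorem~\ref{th:main}, and let $\nu\ge0$ be an integer smaller than the rank of every nonzero codeword of $\cC^\perp$. Then
$$
q^{-mk}\sum_{i=0}^nq^{\nu(n-i)}A_i=q^{-mn}\sum_{\bu\in E^n}q^{\nu(n-\rk(\bu))}.
$$
\end{corollary}

\begin{IEEEproof}
Apply (\ref{eq:sum}) to $\cC^\perp$ and set $(x,y)=(q^\nu,1)$. By Lemma~\ref{lem:roots}, only $\bv=\mathbf{0}$ contributes, so $W_{E^n}(q^\nu,1)=q^{m(n-k)}W_{\cC}(q^\nu,1)$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{Del} P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, pp.~226--241, 1978.
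\bibitem{Gab} E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, pp.~1--12, 1985.
\bibitem{GY} M.~Gadouleau and Z.~Yan, ``MacWilliams identity for codes with the rank metric,'' \emph{EURASIP J. Wireless Commun. Netw.}, vol.~2008, Article ID 754021; arXiv:0706.1751.
\bibitem{Rav} A.~Ravagnani, ``Rank-metric codes and their duality theory,'' \emph{Des. Codes Cryptogr.}, vol.~80, pp.~197--216, 2016; arXiv:1410.1333.
\bibitem{GR} E.~Gorla and A.~Ravagnani, ``Codes endowed with the rank metric,'' arXiv:1710.02067, 2017.
\bibitem{Shi} K.~Shiromoto, ``Matroids and codes with the rank metric,'' arXiv:1803.06041, 2018.
\bibitem{Kaw} K.~Kawamura, ``$q$-Hypergeometric polynomials and group-invariant Fourier transformations over a finite field,'' arXiv:2008.13408, 2020.
\bibitem{Fri} I.~Friedlander, ``The MacWilliams identity for Krawtchouk association schemes,'' arXiv:2401.07319, 2024.
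\bibitem{CW} S.~C. Chang and J.~K. Wolf, ``A simple derivation of the MacWilliams' identity for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, pp.~476--477, 1980.
\bibitem{BPB} R.~A. Brualdi, V.~S. Pless, and J.~S. Beissinger, ``On the MacWilliams identities for linear codes,'' \emph{Linear Algebra Appl.}, vol.~107, pp.~181--189, 1988.
\bibitem{Hon} T.~Honold, ``A proof of MacWilliams' identity,'' \emph{J. Geom.}, vol.~57, pp.~120--122, 1996.
\bibitem{BF} E.~Byrne and L.~Fran\c{c}ois, ``The multilinear forms Cayley graph and the eigenvalue method for tensor codes,'' arXiv:2607.03479, 2026.
\end{thebibliography}

\end{document}
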